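# Exact low-temperature transport through an anharmonic oscillator strongly coupled to two heat reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a single-site Bose-Hubbard model between two Ohmic baths. At strong coupling this problem has been treated by numerical simulation and by approximate closures. We prove that, at low temperature $T$, the long-time particle and energy currents equal their harmonic Landauer values times $1-4U_*\rho/m$, with a relative error of order $T^3$ up to logarithms. Here $\rho\propto T^2$ is the harmonic occupation, $m$ is the dressed on-site energy, and $U_*$ is the exact zero-energy two-boson scattering amplitude. The result holds for every repulsive interaction, every coupling below the instability of the vacuum, and every ratio of the bath temperatures. The spectral densities are assumed to level off at high frequency at a positive value, which may be arbitrarily small. We also obtain the leading interaction corrections to the occupation, the bunching and the rectification ratio.

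## I. Introduction

Heat flow through small nonlinear quantum systems is a basic problem of nonequilibrium physics, and it can now be measured in superconducting circuits [1,2]. For a harmonic junction the Landauer formula gives the current at any coupling. Far less is known when both the interaction and the coupling to the baths are strong.

A minimal example is the single-site Bose-Hubbard model, or Kerr oscillator. Transport through anharmonic oscillators has been studied with the Redfield equation [3], in the Hartree approximation [4], and with truncated equations of motion [5]. Expansions to fourth order in the coupling describe low-temperature cotunneling through few-level junctions [6]. Each of these methods needs a weak coupling, a weak interaction, or a closure without an error bound.

Chen, Balachandran, Guo and Poletti [7] reached strong coupling with thermofield-based chain-mapping matrix product states. In finite-time simulations at selected parameters, they found that the interaction lowers the occupation and the currents. They also found that this effect fades at low temperature, where the current grows superlinearly with the coupling.

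The closest analytical results concern a different junction, the spin-boson model. Its low-temperature linear conductance follows from the Shiba relation [8]. Recently, Yamamoto and Houzet [9] obtained its nonlinear current through order $T^6$, and a rectification of order $T^2$, by perturbing an effective Hamiltonian at the infrared fixed point. That calculation does not bound the remainder. Rigorous work on anharmonic oscillators, such as Ref. [10], treats return to equilibrium at small anharmonicity.

Here we derive the low-temperature laws of the Kerr oscillator from its microscopic dynamics. The coefficients are exact in the interaction and in the couplings, and the error bounds survive the long-time limit. To our knowledge, neither the formulas nor such bounds were previously available for this model.

Section II introduces the model and the method. Section III states the theorem and its consequences, and Sec. IV concludes. The proof is in the Appendices.

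## II. Model and methods

### A. Setup

With $\hbar=k_B=1$ and $n=a^\dagger a$, the Hamiltonian is

$$
H=\mu n+\frac U2 n(n-1)+\sum_{\nu=L,R}\int_0^\infty\! d\omega\Big[\omega\, b^{\nu\dagger}_\omega b^\nu_\omega+\sqrt{\mathcal J_\nu(\omega)}\,\big(a^\dagger b^\nu_\omega+a\,b^{\nu\dagger}_\omega\big)\Big]. \tag{1}
$$

We take $\mathcal J_\nu=\gamma_\nu j$ with $\gamma_\nu>0$, and write $\gamma=\gamma_L+\gamma_R$ and $\mathcal J=\gamma j$. We assume that:

- $j$ is smooth on $[0,\infty)$ and positive for $\omega>0$, with $j(0)=0$ and $j'(0)=1$;
- for some $j_\infty>0$, the function $j-j_\infty$ and all its derivatives decay faster than any power.

One example is $j=\omega_c\tanh(\omega/\omega_c)$. Another equals $\omega$ up to $\omega_c$ and then drops, over a width $\delta$, to the constant $\delta$. This is the sharp cutoff of Ref. [7] with an arbitrarily weak background added. A strictly sharp cutoff leaves an undamped mode above the band already at $U=0$, and weak wide-band damping is a standard way to remove such modes [11].

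The constant tail gives a logarithmically divergent Lamb shift. We therefore cut the frequency integrals at $\Lambda$ and let $\Lambda\to\infty$ at fixed

$$
m=\mu-\int_0^\Lambda\frac{\mathcal J(\omega)}{\omega}\,d\omega . \tag{2}
$$

Our only condition on the coupling strength is $m>0$. For $m<0$ a one-particle level falls below zero, and the vacuum is no longer the ground state.

### B. Normal-mode mapping

Only the even combination $(\sqrt{\gamma_L}\,b^L+\sqrt{\gamma_R}\,b^R)/\sqrt\gamma$ couples to the oscillator. The odd combination $d=(\sqrt{\gamma_R}\,b^L-\sqrt{\gamma_L}\,b^R)/\sqrt\gamma$ is free. Define

$$
K(z)=m-z-z\int_0^\infty\frac{\mathcal J(\lambda)\,d\lambda}{\lambda(\lambda-z)},\qquad G(z)=-\frac1{K(z)},\qquad A(\lambda)=\mathcal J(\lambda)|G(\lambda)|^2 . \tag{3}
$$

Real arguments are approached from the upper half-plane. Thus $G$ is the harmonic retarded Green's function and $A$ is its spectral function. Diagonalizing the quadratic part in terms of incoming modes $c_\lambda$ [12] gives

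$$
H=\int_0^\infty\!\lambda\,(c_\lambda^\dagger c_\lambda+d_\lambda^\dagger d_\lambda)\,d\lambda+\frac U2a^\dagger a^\dagger aa,\qquad a=\int_0^\infty\! u(\lambda)c_\lambda\,d\lambda,\quad u=\sqrt{\mathcal J}\,G . \tag{4}
$$

This defines the model at $\Lambda=\infty$.

The particle current ($k=0$) and the energy current ($k=1$) are taken in the symmetrized form of Ref. [13]:

$$
J_k=-\frac1\gamma\frac{d}{dt}\Big\langle\int\omega^k\big(\gamma_R\,b^{L\dagger}_\omega b^L_\omega-\gamma_L\,b^{R\dagger}_\omega b^R_\omega\big)d\omega\Big\rangle .
$$

This is a weighted mean of the flow out of the left bath and the flow into the right bath, which agree in a steady state. Since $d_\omega^\dagger d_\omega$ is conserved, the Heisenberg equation of the even mode gives

$$
J_k=-2\,\mathrm{Im}\langle D_k^\dagger a\rangle,\qquad D_k=\frac{\sqrt{\gamma_L\gamma_R}}{\gamma}\int_0^\infty\lambda^k\sqrt{\mathcal J(\lambda)}\,d_\lambda\,d\lambda . \tag{5}
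$$

We use Eq. (5) at $\Lambda=\infty$. Our $J_1$ counts the energy transferred between the baths. The energy current of Ref. [7] instead counts changes of the bare oscillator energy, and equals $\mu J_0$ at $U=0$.

### C. Initial condition

Let $N_\nu(\lambda)=(e^{\lambda/T_\nu}-1)^{-1}$ and $\bar N=(\gamma_LN_L+\gamma_RN_R)/\gamma$. We start from the steady state of the harmonic junction and switch on $U$ at $t=0$. In this state, $c_\lambda$ and $d_\lambda$ have the joint Gaussian statistics of the even and odd thermal bath modes. The initial occupation and currents are

$$
\rho=\int_0^\infty\! A\bar N\,d\lambda,\qquad J_k^{\rm h}=2\pi\int_0^\infty\!\lambda^k\mathcal J_L\mathcal J_R|G|^2(N_L-N_R)\,d\lambda . \tag{6}
$$

A *steady-state value* of an observable $O$ means any limit point, as $\varepsilon\to0$ at fixed temperatures, of the time average

$$
\varepsilon\int_0^\infty e^{-\varepsilon t}\langle O(t)\rangle\,dt . \tag{7}
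$$

If $\langle O(t)\rangle$ converges, this is its limit. We do not need to assume convergence.

### D. Coherent-state method

A thermal state is a Gaussian mixture of coherent states, and a coherent state acts as a classical drive on top of the vacuum [14]. At low temperature this drive is weak and slow. It acts for an infinite time, however, so finite-time perturbation theory does not control the steady state.

We proceed in three steps. First, energy balance and the positivity of $U$ give bounds that are uniform in the averaging time. Second, the same positivity controls the error left after the two-boson scattering solution is subtracted. Third, a version of the quantum limit on amplifier noise [15], combined with particle conservation, shows that inelastic scattering is of higher order.

## III. Results

Define

$$
\Pi=\iint\frac{A(\lambda)A(\lambda')}{\lambda+\lambda'}\,d\lambda\,d\lambda'=\int\frac{A(\lambda)\,d\lambda}{K(-\lambda)},\qquad \Pi_1=\int\frac{A(\lambda)\,d\lambda}{K(-\lambda)^2},\qquad U_*=\frac{U}{1+U\Pi}. \tag{8}
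$$

The quantity $U_*$ is the zero-energy value of the two-body $T$ matrix known from few-photon scattering [16]. It increases strictly with $U$ and saturates at $1/\Pi$.

Put $T=\max(T_L,T_R)$ and $\ell=\ln(1/T)$, in fixed units. We write $\tilde O(T^r)$ for a quantity bounded by $C\ell^CT^r$. The constant $C$ may depend on $j,\gamma_L,\gamma_R,m,U$, but not on the temperatures.

**Theorem.** *Fix $j$ as in Sec. II A, and fix any $\gamma_L,\gamma_R,m,U>0$. There is $T_0>0$ such that, for $0<T\le T_0$, the averages (7) of the following quantities stay bounded as $\varepsilon\to0$, and all their steady-state values satisfy*

$$
\langle n\rangle=\rho-2\rho^2\Big(\frac{2U_*}{m}-U_*^2\Pi_1\Big)+\tilde O(T^5), \tag{9}
$$

$$
\langle n(n-1)\rangle=\frac{2\rho^2}{(1+U\Pi)^2}+\tilde O(T^5), \tag{10}
$$

$$
J_k=J_k^{\rm h}\Big[1-\frac{4U_*\rho}{m}+\tilde O(T^3)\Big],\qquad k=0,1 . \tag{11}
$$

The error in Eq. (11) is relative to $J_k^{\rm h}$. The formula therefore covers every bias, from linear response to one bath at zero temperature.

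### A. Steady-state occupation

Since $K(\lambda)=m+O(\lambda|\ln\lambda|)$ at small $\lambda$,

$$
\rho=\frac{\pi^2}{6m^2}\big(\gamma_LT_L^2+\gamma_RT_R^2\big)\big[1+\tilde O(T)\big]. \tag{12}
$$

The leading occupation is independent of $U$. It is a power of $T$, whereas the global master equation gives an activated law. That equation therefore fails at sufficiently low temperature for every fixed coupling.

The first interaction correction always lowers the occupation. Indeed, $K(-\lambda)\ge m$ implies $\Pi_1\le\Pi/m$, so

$$
\frac{d}{dU_*}\Big(\frac{2U_*}{m}-U_*^2\Pi_1\Big)\ge\frac2m(1-U_*\Pi)>0 .
$$

Hence, for any $0\le U_1<U_2$, the occupation at $U_2$ is strictly smaller than at $U_1$ once $T$ is small enough.

The bunching depends on the interaction already at leading order. By Eqs. (9) and (10), $\langle n(n-1)\rangle/\langle n\rangle^2\to2/(1+U\Pi)^2$ as $T\to0$.

### B. Steady-state particle and energy currents

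Up to relative errors $\tilde O(T)$, Eqs. (6) and (11) give, for every $U$,

$$
J_0=4\pi\zeta(3)\frac{\gamma_L\gamma_R}{m^2}\big(T_L^3-T_R^3\big),\qquad J_1=\frac{2\pi^5}{15}\frac{\gamma_L\gamma_R}{m^2}\big(T_L^4-T_R^4\big). \tag{13}
$$

These are the cotunneling powers, with prefactors that are exact in the coupling. To the same relative accuracy, the interaction changes the energy current by

$$
J_1-J_1^{\rm h}=-\frac{4\pi^7}{45}\,\frac{U_*\gamma_L\gamma_R}{m^5}\big(\gamma_LT_L^2+\gamma_RT_R^2\big)\big(T_L^4-T_R^4\big). \tag{14}
$$

For $T_L\ne T_R$ and $0\le U_1<U_2$, both currents are strictly smaller in magnitude at $U_2$ than at $U_1$ once $T$ is small enough. The relative reduction is of order $T^2$. This establishes, at low temperature, the trend seen in Ref. [7], and it shows why the trend fades on cooling.

For the regularized sharp cutoff of Sec. II A, $K$ converges on the negative axis as $\delta\to0$, and $A$ converges weakly. The coefficients (8) then tend to those of the sharp cutoff, for which $m=\mu-(\gamma_L+\gamma_R)\omega_c$. With the parameters $\mu=1$, $\omega_c=2.5$ and $\gamma_L=\gamma_R=\gamma_0$ of Ref. [7], the prefactor in Eq. (13) is $\gamma_0^2/(1-5\gamma_0)^2$. It grows faster than quadratically, because the baths also soften the oscillator.

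The Hartree replacement $m\to m+2U\rho$ would give Eq. (11) with $U$ in place of $U_*$. It overestimates the correction by the factor $1+U\Pi$.

### C. Rectification

The harmonic current changes sign exactly when the temperatures are exchanged. For $T_h>T_c$, Eqs. (11) and (12) therefore give

$$
\frac{|J_k(T_L=T_h,T_R=T_c)|}{|J_k(T_L=T_c,T_R=T_h)|}=1-\frac{2\pi^2U_*}{3m^3}(\gamma_L-\gamma_R)\big(T_h^2-T_c^2\big)+\tilde O(T^3). \tag{15}
$$

At this order, particles and energy are rectified equally, and the current is larger when the more weakly coupled bath is hot. The temperature dependence in Eqs. (14) and (15) has the form found in Ref. [9] for the spin-boson model.

## IV. Conclusions

We have determined the leading effect of the interaction on low-temperature transport through an anharmonic oscillator, at arbitrary interaction strength and at strong coupling. The effect is governed by the two-boson amplitude $U_*$. Because the remainders are bounded in the long-time limit, the formulas can serve as benchmarks for numerical methods.

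The theorem has three limitations. It uses damping at all high frequencies, so it does not cover spectral densities that vanish at infinity, and its constants are not uniform as $\delta\to0$. It concerns the preparation of Sec. II C and does not assert uniqueness of the steady state. Finally, we have not evaluated $T_0$, so it does not certify the particular temperatures simulated in Ref. [7].

## References

[1] A. Dhar, Adv. Phys. **57**, 457 (2008).

[2] J. P. Pekola and B. Karimi, Rev. Mod. Phys. **93**, 041001 (2021).

[3] A. Purkayastha, A. Dhar, and M. Kulkarni, arXiv:1609.07097.

[4] T. Ruokola, T. Ojanen, and A.-P. Jauho, Phys. Rev. B **79**, 144306 (2009).

[5] B. Bhandari, P. A. Erdman, R. Fazio, E. Paladino, and F. Taddei, arXiv:2101.10732.

[6] T. Ruokola and T. Ojanen, arXiv:1008.1467; L. Magazzù, E. Paladino, and M. Grifoni, arXiv:2403.06923.

[7] T. Chen, V. Balachandran, C. Guo, and D. Poletti, arXiv:2004.05017.

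[8] K. Saito and T. Kato, arXiv:1307.7426; T. Yamamoto, M. Kato, T. Kato, and K. Saito, arXiv:1803.07987.

[9] T. Yamamoto and M. Houzet, arXiv:2606.30465.

[10] H. Maassen, J. Stat. Phys. **34**, 239 (1984); M. Könenberg, arXiv:1101.1188.

[11] A. Dhar and D. Sen, Phys. Rev. B **73**, 085119 (2006).

[12] U. Fano, Phys. Rev. **124**, 1866 (1961).

[13] Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).

[14] R. J. Glauber, Phys. Rev. **131**, 2766 (1963); E. C. G. Sudarshan, Phys. Rev. Lett. **10**, 277 (1963); B. R. Mollow, Phys. Rev. A **12**, 1919 (1975).

[15] H. A. Haus and J. A. Mullen, Phys. Rev. **128**, 2407 (1962); C. M. Caves, Phys. Rev. D **26**, 1817 (1982).

[16] V. Paulisch, T. Shi, and J. J. García-Ripoll, arXiv:1810.08439; R. Trivedi, K. Fischer, S. Fan, and J. Vučković, arXiv:2009.06860.

## Appendix A: Coherent-state representation

### 1. Harmonic kernels

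For $t>0$, let $g(t)=\int_0^\infty Ae^{-i\lambda t}d\lambda$ and $M(t)=\int_0^\infty\mathcal Je^{-i\lambda(t-i0)}d\lambda$. Integrating by parts once and twice gives $|M(t)|\le C/[t(1+t)]$. In the closed upper half-plane,

$$
K(z)-K(z')=z'-z-i\int_0^\infty M(t)\big(e^{izt}-e^{iz't}\big)dt .
$$

It follows that $K(z)=-z+O(\ln|z|)$ at infinity, and that

$$
|K(z)-K(z')|\le C|z-z'|\ln\big(2+|z-z'|^{-1}\big). \tag{A1}
$$

By Eq. (3), $\mathrm{Im}\,K<0$ if $\mathrm{Im}\,z>0$ or $z>0$, and $\mathrm{Re}\,K\ge m$ if $\mathrm{Re}\,z\le0$. Thus $K$ has no zeros, and

$$
C^{-1}(1+|z|)\le|K(z)|\le C(1+|z|). \tag{A2}
$$

Next, $K''(z)=\gamma/z-\int\mathcal J''(\lambda)(\lambda-z)^{-1}d\lambda$. On the positive axis, $K'$ and $K''$ are therefore bounded at infinity, and are $O(|\ln\lambda|)$ and $O(1/\lambda)$ near zero. Hence $A''$ is integrable. Using $A(0)=0$ and Cauchy's formula, we obtain

$$
G(z)=-i\int_0^\infty\! g(t)e^{izt}dt,\qquad g(0)=1,\qquad |g(t)|\le\frac{C}{(1+t)^2},\qquad i\int_0^\infty\! g^2\,dt=\Pi . \tag{A3}
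$$

We also need the identity

$$
g(\tau+v)-g(\tau)g(v)=-\int_0^\tau\! d\tau'\!\int_0^v\! dv'\,g(\tau-\tau')M(\tau'+v')g(v-v'). \tag{A4}
$$

It holds because both sides have the double Laplace transform $-G(z)G(z')\int\mathcal J(\lambda)[(z-\lambda)(z'-\lambda)]^{-1}d\lambda$.

### 2. Displaced dynamics

Replace $c_\lambda$ by $c_\lambda+\beta_\lambda$, where $\beta$ is circular Gaussian noise with $\mathbb E\,\beta_\lambda^*\beta_{\lambda'}=\bar N(\lambda)\delta(\lambda-\lambda')$. The quantum state becomes the Fock vacuum $\Omega$. From now on, $\langle\cdot\rangle$ is the vacuum expectation at fixed noise. Set

$$
\alpha[f](t)=\int f(\lambda)u(\lambda)\beta_\lambda e^{-i\lambda t}d\lambda,\qquad s_f^2=\mathbb E|\alpha[f]|^2=\int|f|^2A\bar N\,d\lambda .
$$

The stationary processes $\alpha=\alpha[1]$ and $\eta=\alpha[1/G]$ have variance $O(T^2)$. The derivative $\dot\alpha=-i\alpha[\lambda]$ has variance $O(T^4)$. The even part of Eq. (4) becomes a time-dependent Hamiltonian $H(t)$, with $a=\int uc_\lambda\,d\lambda+\alpha(t)$.

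This dynamics is well defined. A Weyl displacement by $\alpha(t)$ times a fixed, compactly supported mode function turns $H(t)$ into the number-conserving Hamiltonian plus a drive linear in $c$ and $c^\dagger$. The Dyson series in this drive converges. The commutator of the drive with the number-conserving part is at most cubic in the fields. Consequently, all particle-number moments and the second moment of the energy are bounded by polynomials in $t$ and in the suprema of $|\alpha|,|\dot\alpha|$ on $[0,t]$. This justifies the finite-time differentiations below and makes all averages finite for $\varepsilon>0$.

We work in the Heisenberg picture. For random Fock-valued processes $X(t)$ and $Y(t)$, let $|X|$ be the Fock norm and define

$$
(X,Y)=\varepsilon\int_0^\infty e^{-\varepsilon t}\,\mathbb E\langle X(t)|Y(t)\rangle\,dt,\qquad \|X\|^2=(X,X).
$$

With $z=\omega+i\varepsilon/2$ and $\hat X(z)=\int_0^\infty e^{izt}X\,dt$, put $S_X(\omega)=(\varepsilon/2\pi)\,\mathbb E|\hat X(z)|^2$. Then $\int S_X\,d\omega=\|X\|^2$. Functions of $z$ act on processes by multiplying $\hat X$.

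The notation $B\lesssim B'$ means $B\le C\ell^CB'+o(1)$ as $\varepsilon\to0$, with $C$ independent of $\varepsilon$ and of the temperatures. In the Appendices, $\tilde O$ allows the same $o(1)$ term, and for vectors it refers to $\|\cdot\|$.

Write

$$
F=a^\dagger aa,\qquad x=(a-\alpha)\Omega,\qquad y=aa\,\Omega .
$$

The Heisenberg equation $i\dot c_\lambda=\lambda c_\lambda+Uu^*F$ gives

$$
c_\lambda(t)\Omega=-iUu^*(\lambda)\int_0^te^{-i\lambda(t-s)}F(s)\Omega\,ds,\qquad Kx=-Ua^\dagger y . \tag{A5}
$$

Finally, we need to multiply by Gaussian factors. The inequality $\langle n\rangle^2\le\langle n\rangle+|y|^2$ implies $\langle n\rangle\le1+|y|$. The event $|\alpha[f]|>\ell s_f$ has probability $e^{-\ell^2}$, which is smaller than every power of $T$. Splitting on this event and applying the Cauchy-Schwarz inequality gives

$$
\|\alpha[f]X\|\le\ell s_f\|X\|+Cs_fT^{20}(1+\|y\|)\qquad\text{for }X=a\Omega\text{ or }X=x . \tag{A6}
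$$

## Appendix B: Balance laws and uniform bounds

For real $f$, define

$$
\mathcal N[f]=\varepsilon\int f(\lambda)\|c_\lambda\Omega\|^2d\lambda,\qquad \mathcal X[f]=2U\,\mathrm{Im}(\alpha[f]\Omega,F\Omega).
$$

The first is the rate at which quanta are produced on top of the classical field, weighted by $f$. The second is the corresponding gain from interference with that field. Put $W=\mathcal N[\lambda]$ and $Z=\mathcal N[1+\bar N]$. By Eq. (A5),

$$
\mathcal N[f]=\varepsilon\int d\omega\,S_x(\omega)|K(z)|^2\int_0^\infty\frac{f(\lambda)A(\lambda)}{|z-\lambda|^2}\,d\lambda . \tag{B1}
$$

**Lemma 1.** *For every $\varepsilon>0$ and every bounded real $f$,*

$$
W\le-\mathcal X[\lambda]+\varepsilon U\rho^2,\qquad |\mathcal X[f]|\le2Z\sup|f| . \tag{B2}
$$

*Proof.* Average the identity $d\langle H(t)\rangle/dt=2U\,\mathrm{Re}(\dot\alpha^*\langle F\rangle)$. The right side gives $-\mathcal X[\lambda]$. Since $\mathbb E\langle H(0)\rangle=U\rho^2$, the left side gives $W+\varepsilon U\|y\|^2/2-\varepsilon U\rho^2$. This proves the first bound.

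Similarly, $\frac{d}{dt}\int|c_\lambda\Omega|^2d\lambda=2U\,\mathrm{Im}\langle x|F\Omega\rangle$. Because $\langle a^\dagger F\rangle$ is real, averaging gives

$$
\mathcal X[1]=-\mathcal N[1]. \tag{B3}
$$

Now let $f\ge0$. Gaussian integration by parts reads $\mathbb E\,\beta_\lambda^*\langle F\rangle=\bar N\,\mathbb E\,\delta\langle F\rangle/\delta\beta_\lambda$. Since $\partial H/\partial\alpha=UF^\dagger$ and $\partial F/\partial\alpha=2n$, the Kubo formula gives

$$
u^*e^{i\lambda t}\frac{\delta\langle F(t)\rangle}{\delta\beta_\lambda}=A(\lambda)\Big(2\langle n(t)\rangle-iU\int_0^te^{i\lambda(t-s)}\langle[F(t),F^\dagger(s)]\rangle\,ds\Big).
$$

Let $B_\lambda(t)=-iUu^*\int_0^te^{i\lambda s}F(s)\,ds$. The imaginary part of the last display, multiplied by $2U$, equals $-d\langle[B_\lambda,B_\lambda^\dagger]\rangle/dt$. Therefore

$$
\mathcal X[f]=\varepsilon\int f\bar N\big(\|B_\lambda\Omega\|^2-\|B_\lambda^\dagger\Omega\|^2\big)d\lambda\le\mathcal N[f\bar N], \tag{B4}
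$$

where we used $|B_\lambda\Omega|=|c_\lambda\Omega|$. This is the amplifier inequality: gain requires added noise.

For general $f$ with $f_0=\sup|f|$, Eqs. (B3) and (B4) give $\pm\mathcal X[f]=\mathcal X[f_0\pm f]-f_0\mathcal X[1]\le2f_0\mathcal N[\bar N]+f_0\mathcal N[1]$. ∎

Choose $\omega_0>0$ so that $\mathrm{Re}\,K(z)\ge m/2$ for $\omega\le\omega_0$ and small $\varepsilon$. By Eq. (A2),

$$
\mathrm{Re}(X,KX)\ge\frac m2\|X\|^2-C\int_{\omega_0}^\infty\omega S_X\,d\omega . \tag{B5}
$$

For $\lambda\ge\omega_0$ we have $\lambda A(\lambda)\ge1/(C\lambda)$, because $j_\infty>0$. Keeping only $\omega<\lambda<\omega+\varepsilon$ in Eq. (B1) gives

$$
\int_{\omega_0}^\infty\omega S_x\,d\omega\le CW . \tag{B6}
$$

**Lemma 2.** *For small $T$,*

$$
\|x\|+\|y\|\lesssim T^2,\qquad \|a\Omega\|+\|n\Omega\|\lesssim T,\qquad \|\alpha x\|\lesssim T^3 .
$$

*Proof.* Pair $Kx=-Ua^\dagger y$ with $x$ and use $ax=y-\alpha a\Omega$. This gives

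$$
\mathrm{Re}(x,Kx)+U\|y\|^2=U\,\mathrm{Re}(\alpha a\Omega,y).
$$

Since $\langle F\rangle=\langle a\Omega|y\rangle$, Lemma 1 gives $W\le2U\|\dot\alpha\,a\Omega\|\,\|y\|+o(1)$. Put $Y=\|x\|+\|y\|$. Equations (A6), (B5) and (B6), together with $\|a\Omega\|\le\sqrt\rho+\|x\|$, yield

$$
Y^2\lesssim\big[T(T+Y)+T^{20}(1+Y)\big]Y .
$$

For small $T$ the terms in $Y^2$ can be absorbed on the left, so $Y\lesssim T^2$. The other bounds follow from $\|n\Omega\|^2=\|a\Omega\|^2+\|y\|^2$ and Eq. (A6). ∎

In particular, Eq. (A6) now gives

$$
|(\alpha[f]\Omega,F\Omega)|\lesssim s_fT^3 . \tag{B7}
$$

## Appendix C: Propagation of an added boson

Let $P$ project on $n=0$, let $Q=1-P$, and let $\sigma^\dagger=a^\dagger P$. The operator $\sigma^\dagger$ has norm one. By Lemma 2, the vectors $Q\Omega$, $a^\dagger Q\Omega$ and $\sigma\Omega$ are all $\tilde O(T)$. For $t\ge s$, define

$$
R(t,s)=a(t)\sigma^\dagger(s)\Omega-g(t-s)\Omega .
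$$

**Lemma 3.** *Fix $\tau\ge0$ and average over $s$ and the noise. Then $\|R(s+\tau,s)\|\lesssim T(1+\tau)$. The average of $|\langle\sigma(s+\tau)\sigma^\dagger(s)\rangle-g(\tau)|$ is $\lesssim T^2(1+\tau)$. The constants do not depend on $\tau$.*

For all sufficiently small $\varepsilon$, the proof gives these bounds with an extra factor $e^{\varepsilon\tau}$, which comes from shifting time in the average.

*Proof.* Duhamel's formula from time $s$ reads

$$
a(t)=g(t-s)a(s)+b(t,s)-iU\int_s^tg(t-t')\,n(t')a(t')\,dt', \tag{C1}
$$

where

$$
b(t,s)=\alpha(t)-g(t-s)\alpha(s)+\int u(\lambda)\big[e^{-i\lambda(t-s)}-g(t-s)\big]c_\lambda(s)\,d\lambda .
$$

The mode in the last integral is orthogonal to the oscillator mode. Hence $b(t,s)$ commutes with $\sigma^\dagger(s)$.

For $t<0$, set $a(t)\Omega=\alpha(t)\Omega$ and $F(t)\Omega=0$. Then $a(t)\Omega=-i\int_{-\infty}^tg(t-t')[\eta+UF](t')\Omega\,dt'$ for all $t$. Apply Eq. (C1) to $\Omega$, insert this formula for $a(t)\Omega$ and $a(s)\Omega$, and use Eq. (A4). The result is

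$$
b(t,s)\Omega=-i\int_s^tg(t-t')\xi(t')\,dt',\qquad \xi(t')=\eta(t')\Omega-i\int_{-\infty}^sM(t'-s')a(s')\Omega\,ds' .
$$

Lemma 2 and the bound on $M$ give $\|\xi(s+\tau')\|\lesssim T\ln(2+1/\tau')$.

Now apply Eq. (C1) to $\sigma^\dagger(s)\Omega$. Since $a\sigma^\dagger=P$,

$$
R(t,s)=-g(t-s)Q(s)\Omega-i\int_s^tg(t-t')\big[Un(t')R(t',s)+q(t')\big]dt', \tag{C2}
$$

with $q(t')=Ug(t'-s)n(t')\Omega+\sigma^\dagger(s)\xi(t')$.

Define $\psi_\lambda(t)$ as the right side of Eq. (C2), with the displayed factors $g(t-s)$ and $g(t-t')$ replaced by $u^*e^{-i\lambda(t-s)}$ and $u^*e^{-i\lambda(t-t')}$. Then $R=\int u\psi_\lambda\,d\lambda$, so $|R|^2\le\int|\psi_\lambda|^2d\lambda$. Moreover,

$$
\frac d{dt}\int|\psi_\lambda|^2d\lambda=2\,\mathrm{Im}\langle R|UnR+q\rangle=2\,\mathrm{Im}\langle R|q\rangle .
$$

The unbounded term has dropped out because $n$ is self-adjoint. It follows that

$$
|R(t,s)|\le|Q(s)\Omega|+\int_s^t|q(t')|\,dt',
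$$

and averaging proves the first bound.

For the second bound, pair Eq. (C2) with $\Omega$. The terms that appear are $\langle Q\rangle$, $\langle n\Omega|R\rangle$, $\langle n\rangle$ and $\langle\sigma\Omega|\xi\rangle$. Each is an inner product of two vectors already bounded. Since $g$ is bounded and integrable, the average of $|\langle\Omega|R\rangle|$ is $\lesssim T^2(1+\tau)$. Finally, $\sigma=Pa$ gives

$$
\langle\sigma(t)\sigma^\dagger(s)\rangle-g(t-s)=\langle\Omega|R\rangle-g(t-s)\langle Q(t)\rangle-\langle Q(t)\Omega|R\rangle ,
$$

and all three terms obey the claimed bound. ∎

Let $p=\alpha^2$ when $|\alpha|\le\ell\sqrt\rho$, and $p=0$ otherwise. Then $|p|\le C\ell^2T^2$ and $\|(p-\alpha^2)\Omega\|\lesssim T^{20}$. Put

$$
V=p\,\sigma^\dagger\Omega,\qquad \Delta=T^{2/3}.
$$

**Lemma 4.** *The spectrum of $V$ satisfies*

$$
\int_{\omega_0}^\infty S_V\,d\omega\lesssim T^6,\qquad \int_{-2\Delta}^{2\Delta}S_V\,d\omega\lesssim T^{16/3},\qquad \|G(z+iT)V\|^2=2\rho^2\Pi_1+\tilde O(T^5).
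$$

*Proof.* For $\tau\ge0$, the integral $\int S_Ve^{-i\omega\tau}d\omega$ is $e^{-\varepsilon\tau/2}$ times the average of $p^*(s)p(s+\tau)\langle\sigma(s)\sigma^\dagger(s+\tau)\rangle$. By Lemma 3 and Wick's theorem, it equals

$$
2\Big(\int A\bar Ne^{-i\lambda\tau}d\lambda\Big)^2g^*(\tau)+\tilde O\big(T^6(1+\tau)\big).
$$

Negative $\tau$ follow by complex conjugation.

For $f(\omega)=\int\check f(\tau)e^{-i\omega\tau}d\tau$, let $\|f\|_*=\int(1+|\tau|)|\check f|\,d\tau$. Constants are allowed, with $\|1\|_*=1$. The correlation function is bounded by $\|V\|^2$, so dominated convergence gives

$$
\int fS_V\,d\omega=2\iiint f(\lambda_1+\lambda_2-\lambda)\,(A\bar N)(\lambda_1)\,(A\bar N)(\lambda_2)\,A(\lambda)\,d\lambda_1d\lambda_2d\lambda+\tilde O\big(T^6\|f\|_*\big). \tag{C3}
$$

We use three test functions.

(i) Take $f=1-\chi$, where the smooth bump $\chi$ equals one on $[-T^{-2},\omega_0/2]$ and falls to zero within a distance $\omega_0/2$ at each end. Then $|\check\chi|\le C\min(T^{-2},|\tau|^{-1},|\tau|^{-3})$, so $\|f\|_*\le C\ell$. The triple integral requires $\lambda>T^{-2}$ or $\lambda_1+\lambda_2>\omega_0/2$. The first region contributes $O(\rho^2T^2)$, because $A\le C\lambda^{-2}$. The second is exponentially small.

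(ii) Take a smooth bump of width $O(\Delta)$ that equals one on $[-2\Delta,2\Delta]$. Then $\|f\|_*\le C/\Delta$. Since $A\le C\lambda$, the triple integral is $O(T^4\Delta^2)$. Both terms in Eq. (C3) are $\tilde O(T^{16/3})$.

(iii) Take $f=|G(\omega+iT)|^2$. By Eq. (A3), $\|f\|_*\le\big(\int(1+\tau)|g|e^{-T\tau}d\tau\big)^2\le C\ell^2$. By Eq. (A1), replacing $f(\lambda_1+\lambda_2-\lambda)$ by $K(-\lambda)^{-2}$ changes the triple integral by $\tilde O(T^5)$. ∎

## Appendix D: Derivation of the steady-state occupation

We subtract the two-boson scattering solution by setting

$$
x_1=U_*G(z+iT)V,\qquad r=x-x_1,\qquad y_\perp=y-\frac{U_*}{U}\,p\,\Omega .
$$

**Lemma 5.** *For small $T$, $\|r\|+\|y_\perp\|\lesssim T^3$ and $Z\lesssim T^6$.*

*Proof.* By Eqs. (A1) and (A2), $K(z)G(z+iT)=-1+O(T\ell)$ uniformly in $z$. Also, $pa^\dagger\Omega-V=pa^\dagger Q\Omega=\tilde O(T^3)$. Equation (A5) therefore gives

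$$
Kr=-Ua^\dagger y_\perp+\tilde O(T^3). \tag{D1}
$$

In the time domain,

$$
a(t)x_1(t)=-iU_*\int_0^tg(\tau)e^{-T\tau}p(t-\tau)\big[g(\tau)\Omega+R(t,t-\tau)\big]d\tau .
$$

By Lemma 3, the term with $R$ has norm $\lesssim T^3\int(1+\tau)|g|e^{-T\tau}d\tau\lesssim T^3$.

In the other term we make three replacements. Replacing $p(t-\tau)$ by $p(t)$ costs $\tilde O(T^3)$, since their difference has norm $\lesssim T^3\tau+T^{20}$ and $\int\tau|g|^2d\tau<\infty$. Replacing $e^{-T\tau}$ by one costs the same. Extending the integral to infinity costs $o(1)$. By Eq. (A3), $ax_1=-U_*\Pi\,p\,\Omega+\tilde O(T^3)$.

Since $ax=y-\alpha^2\Omega-\alpha x$ and $1-U_*\Pi=U_*/U$, we obtain

$$
ar=y_\perp+\tilde O(T^3). \tag{D2}
$$

Pairing Eq. (D1) with $r$ and using Eq. (D2) gives

$$
\mathrm{Re}(r,Kr)+U\|y_\perp\|^2\lesssim T^3\big(\|r\|+\|y_\perp\|\big).
$$

We have $S_r\le2S_x+2U_*^2|G(z+iT)|^2S_V$, and $\omega|G(z+iT)|^2$ is bounded. Equations (B5) and (B6) and Lemma 4 then yield

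$$
\|r\|^2+\|y_\perp\|^2\lesssim T^6+W . \tag{D3}
$$

It remains to bound $W$. In Eq. (B2), split $\mathcal X[\lambda]$ at $\lambda=T\ell^2$. Lemma 1 bounds the lower part. For the upper part, $s_f$ is smaller than every power of $T$, and Eq. (B7) applies. Hence

$$
W\lesssim TZ+T^{20}. \tag{D4}
$$

Next, split $Z$ at $\lambda=\Delta$. Above $\Delta$ we have $1+\bar N\le2\lambda/\Delta$, which contributes at most $2W/\Delta$. Below $\Delta$ we have $A(1+\bar N)\le C\Delta$, and we use Eq. (B1). There the frequencies $|\omega|>2\Delta$ contribute $O(\varepsilon)$, because $|K(z)|/|z-\lambda|\le C/\Delta$. For the other frequencies we use $\varepsilon\int|z-\lambda|^{-2}d\lambda\le2\pi$. With Lemma 4 and Eq. (D3), this gives

$$
Z\lesssim\Delta\int_{-2\Delta}^{2\Delta}S_x\,d\omega+\frac W\Delta\lesssim\Delta\big(T^{16/3}+W\big)+\frac W\Delta .
$$

Inserting Eq. (D4) gives $Z\lesssim T^6+T^{1/3}Z$. For small $T$ it follows that $Z\lesssim T^6$ and $W\lesssim T^7$. Equation (D3) completes the proof. ∎

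We now evaluate the required averages. Write

$$
U\langle F\rangle=U\langle a\Omega|y\rangle=U_*p\,\alpha^*+U_*p\,\langle x|\Omega\rangle+U\langle a\Omega|y_\perp\rangle .
$$

Multiply by $\alpha[f]^*$ and average. The last two terms contribute $\tilde O(s_fT^4)$, by Lemmas 2 and 5 and Eq. (A6). In the first term we replace $p$ by $\alpha^2$ and use Wick's theorem. Thus

$$
U(\alpha[f]\Omega,F\Omega)=2U_*\rho\int f^*A\bar N\,d\lambda+\tilde O(s_fT^4). \tag{D5}
$$

Also, $x(t)=-iU\int_0^tg(t-s)F(s)\Omega\,ds$. Exchanging the two time integrals gives

$$
(\alpha[f]\Omega,x)=U(\alpha[fG^*]\Omega,F\Omega)+o(1). \tag{D6}
$$

This identity is exact with $G(\lambda+i\varepsilon)$ in place of $G(\lambda)$, and Eq. (B7) controls the difference.

The averaged occupation is $\rho+2\,\mathrm{Re}(\alpha\Omega,x)+\|x\|^2$. By Eqs. (D5), (D6) and (A1), the middle term is $-4U_*\rho^2/m+\tilde O(T^5)$. By Lemmas 4 and 5, the last term is $2U_*^2\rho^2\Pi_1+\tilde O(T^5)$. This proves Eq. (9).

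The average of $\langle n(n-1)\rangle$ is $\|y\|^2=2(U_*/U)^2\rho^2+\tilde O(T^5)$, by Lemma 5. This proves Eq. (10).

## Appendix E: Derivation of the particle and energy currents

The odd field is free, and Eq. (5) is normally ordered. We may therefore replace $d_\lambda$ by its classical amplitude $\beta^d_\lambda$. Since $\langle a\rangle$ depends only on $\beta$, we may further replace $\beta^d_\lambda$ by its conditional mean given $\beta$, which is $\sqrt{\gamma_L\gamma_R}\,(N_L-N_R)\beta_\lambda/(\gamma\bar N)$. The averaged current becomes

$$
J_k=-2\,\mathrm{Im}(\alpha[w/G]\Omega,a\Omega),\qquad w(\lambda)=\frac{\gamma_L\gamma_R}{\gamma^2}\,\lambda^k\,\frac{N_L-N_R}{\bar N}.
$$

In $a\Omega=\alpha\Omega+x$, the first term gives $2\pi\int w\mathcal JA\bar N\,d\lambda=J_k^{\rm h}$.

For the second term, write $G^*/G=\chi_1-i\chi_2$ with real $\chi_1$ and $\chi_2$. Since $\mathrm{Im}\,K=-\pi\mathcal J$, we have $|\chi_1|\le1$ and $\chi_2=2\pi A\,\mathrm{Re}\,K=O(\lambda)$. Equation (D6) gives

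$$
J_k-J_k^{\rm h}=-\mathcal X[w\chi_1]-2U\,\mathrm{Re}(\alpha[w\chi_2]\Omega,F\Omega)+o(1). \tag{E1}
$$

Let $\theta=|T_L-T_R|/T$, and let $N_T$ be the Bose function at temperature $T$. Its temperature derivative increases with $T$ and is at most $T^{-1}(1+\lambda/T)N_T$. Also, $\bar N\ge\min(\gamma_L,\gamma_R)N_T/\gamma$. Therefore

$$
|w(\lambda)|\le C\theta\lambda^k(1+\lambda/T). \tag{E2}
$$

Using Eqs. (A1) and (E2) in Eq. (6) shows that $J_k^{\rm h}$ equals the expression in Eq. (13) up to $\tilde O(\theta T^{4+k})$. In particular,

$$
|J_k^{\rm h}|\ge C^{-1}\theta T^{3+k}. \tag{E3}
$$

Split the first term of Eq. (E1) at $\lambda=T\ell^2$. By Lemmas 1 and 5 and Eq. (E2), the lower part is $\tilde O(\theta T^{6+k})$. By Eq. (B7), the upper part is smaller than $\theta$ times any power of $T$.

For the second term, Eq. (E2) gives $s_{w\chi_2}\le C\theta T^{2+k}$. By Eq. (D5), this term equals

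$$
-4U_*\rho\cdot2\pi\int w\mathcal JA\bar N\,\frac{\mathrm{Re}\,K}{|K|^2}\,d\lambda+\tilde O(\theta T^{6+k}).
$$

By Eqs. (A1) and (E2), replacing $\mathrm{Re}\,K/|K|^2$ by $1/m$ costs another $\tilde O(\theta T^{6+k})$. We conclude that

$$
J_k-J_k^{\rm h}=-\frac{4U_*\rho}{m}\,J_k^{\rm h}+\tilde O(\theta T^{6+k}).
$$

Together with Eq. (E3), this proves Eq. (11) and completes the proof of the theorem. ∎
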